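\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),topsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Div}{div}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
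\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Nf}{\mathfrak{N}}

\begin{document}

\title[The extent of cocycle homotopy invariance]{Self-similar groupoid actions on finitely aligned $k$-graphs, and the extent of cocycle homotopy invariance of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for any self-similar action of a countable discrete groupoid on a finitely aligned $k$-graph, the $K$-theory of the twisted $C^*$-algebras is constant along homotopies of $2$-cocycles whenever this is true of the isotropy groups. For Toeplitz algebras this condition is also necessary. It holds for groups with the Haagerup property, and it holds for a group with property~(T) exactly when the second real cohomology vanishes. We also present a jointly faithful self-similar action of a finitely generated group, and a single homotopy of $2$-cocycles along which $K_0$ runs through continuum many isomorphism classes.
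\end{abstract}

\maketitle

\section{Introduction}

In this article, we determine which hypotheses on a self-similar action of a groupoid on a $k$-graph are needed for the $K$-theory of its twisted $C^*$-algebras to be unchanged by a homotopy of $2$-cocycles.

Invariance results of this kind go back to Elliott's work on noncommutative tori \cite{Ell84}. Echterhoff, L\"uck, Phillips and Walters \cite{ELPW10} treated reduced twisted algebras of groups that satisfy the Baum--Connes conjecture with coefficients. B\"onicke \cite{Bon21} did the same for Hausdorff ample groupoids, with applications to $P$-graphs. For $k$-graphs, exponentials of real cocycles were handled by Kumjian, Pask and Sims \cite{KPS13} and, in the finitely aligned case, by Sims, Whitehead and Whittaker \cite{SWW14}. Gillaspy \cite{Gil15} allowed arbitrary homotopies on row-finite $k$-graphs with no sources, and Fletcher, Gillaspy and Sims \cite{FGS} studied homotopies of product systems over $\NN^k$.

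Mundey and Sims \cite{MS1} associated twisted $C^*$-algebras $C^*(\Lambda\bowtie\Gg,\sigma)$ to a self-similar action of a groupoid $\Gg$ on a $k$-graph $\Lambda$. The algebras along a homotopy of cocycles are the fibres of a $C([0,1])$-algebra, and they call $K$-theory \emph{constant along homotopies} if the evaluation maps always induce isomorphisms in $K$-theory. The main theorem of \cite{MS2} says that this is so when $\Gg$ is amenable, the action is jointly faithful, and $\Lambda$ is row-finite and has no sources. Our main theorem has none of these hypotheses. It retains only finite alignment, which is part of the definition of the algebras in \cite{MS2}, and a condition on the isotropy groups that is forced by the case $k=0$.

\begin{thm*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:selfsimilar}]
Let $\Gg$ be a countable discrete groupoid acting self-similarly on a finitely aligned $k$-graph $\Lambda$. Suppose that $K$-theory is constant along homotopies for each isotropy group $v\Gg v$; this holds if $v\Gg v$ has the Haagerup property or if $H^2(v\Gg v;\RR)=0$. Then it is constant along homotopies for $\Lambda\bowtie\Gg$. In particular,
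\[
K_*(C^*(\Lambda\bowtie\Gg,\sigma_0))\cong K_*(C^*(\Lambda\bowtie\Gg,\sigma_1))
\]
for all homotopic $2$-cocycles $\sigma_0$ and $\sigma_1$.
\end{thm*}

The full statement applies to one homotopy at a time and to all relative Cuntz--Krieger algebras, and for the Toeplitz algebra the condition on the isotropy groups is necessary as well as sufficient. It also covers $P$-graphs, with $\ZZ^k$ replaced by any countable group with the Haagerup property.

One would most like to have the displayed isomorphism with no condition on $\Gg$. Our second theorem shows that this is false, even if one keeps every hypothesis of \cite{MS2} except amenability and asks only for an abstract isomorphism.

\begin{thm*}[Theorem~\ref{thm:counterexample}]
For each $k\ge0$ there are a jointly faithful self-similar action of a finitely generated torsion-free group $G$ on a row-finite $k$-graph $\Lambda$ with no sources, and a homotopy $\Sigma$ of $2$-cocycles on $\Lambda\bowtie G$, such that the groups $K_0(C^*(\Lambda\bowtie G,\Sigma_t))$, $t\in[0,1]$, fall into $2^{\aleph_0}$ isomorphism classes.
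\end{thm*}

For $k=0$ this is a statement about full twisted group $C^*$-algebras. As in \cite{MS2}, all of our algebras are universal ones, and we make no claims about reduced algebras.

The proof in \cite{MS2} adds one coordinate of $\NN^k$ at a time, and uses joint faithfulness to embed each algebra in the next. We instead pass to a skew product, as in \cite{KPS13,SWW14,Gil15}. In those papers the skew product has an AF algebra. Here we approximate it by algebras with finite composition series built from twisted algebras of isotropy groups. The main point, Proposition~\ref{prop:series}, is that imposing Cuntz--Krieger relations either kills such a building block or leaves it intact. So we need neither a uniqueness theorem nor a groupoid model (which in general is not Hausdorff). For the counterexample, we use the Rips construction of Ollivier and Wise \cite{OW07} and a Kazhdan projection to make prescribed twisted group algebras appear as direct summands along a homotopy.

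The sections are arranged as follows. Section~\ref{sec:prelims} fixes notation and recalls the tools we need from $KK$-theory. Section~\ref{sec:structure} reduces questions about twisted algebras of categories to their isotropy groups. Section~\ref{sec:homotopy} contains the proofs of the two theorems above, and characterises the groups with property~(T) for which $K$-theory is constant along homotopies.

\section{Preliminaries}\label{sec:prelims}

\subsection{Categories and self-similar actions}

All groups and categories are countable and discrete. We identify the set $\Cc^0$ of objects of a category $\Cc$ with the identity morphisms, and write $\Cc^2$ for the set of pairs $(a,b)$ with $s(a)=r(b)$. The invertible elements form a groupoid $\Cc^\times$. An \emph{orbit} is an orbit of $\Cc^\times$ in $\Cc^0$, and the \emph{isotropy groups} of $\Cc$ are the groups
\[
G_v\coloneqq v\Cc^\times v,\qquad v\in\Cc^0.
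\]

Throughout, $\Cc$ is left cancellative and \emph{finitely aligned}: for all $a,b\in\Cc$ there is a finite, possibly empty, set $a\vee b$ with $a\Cc\cap b\Cc=(a\vee b)\Cc$. We always choose $a\vee b$ to be \emph{independent}, meaning that $c\notin c'\Cc$ for distinct $c,c'\in a\vee b$. Its elements are then unique up to right multiplication by invertibles \cite[Lemma~3.1]{MS2}. A set $E\subseteq v\Cc$ is \emph{exhaustive} if $c\,\Cc\cap E\Cc\neq\varnothing$ for all $c\in v\Cc$.

Let $Q$ be a group and let $P\subseteq Q$ be a submonoid with $P\cap P^{-1}=\{e\}$. Setting $q\le q'$ when $q^{-1}q'\in P$ gives a left-invariant partial order on $Q$. The following definition is modelled on the maps between quasi-lattice ordered groups used by Laca and Raeburn \cite{LR96}.

\begin{dfn}
A functor $d\colon\Cc\to P$ is \emph{controlled} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $d(c)=e$ only if $c$ is invertible, and
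\item\label{C2} for all $a,b\in\Cc$ and $c\in a\vee b$, the element $d(c)$ is the least upper bound of $d(a)$ and $d(b)$.
\end{enumerate}
If such $P$ and $d$ exist, we say that $\Cc$ is \emph{controlled by $Q$}.
\end{dfn}

Since $P\cap P^{-1}=\{e\}$, condition~\ref{C1} says that $d^{-1}(e)=\Cc^\times$. Recall that $(Q,P)$ is \emph{weakly quasi-lattice ordered} if any two elements of $P$ with a common upper bound have a least one. The basic example is $(\ZZ^k,\NN^k)$.

\begin{lem}\label{lem:factorisation}
Let $(Q,P)$ be weakly quasi-lattice ordered, and let $d\colon\Cc\to P$ be a functor satisfying \ref{C1}. Suppose that whenever $e\le q\le d(c)$ there exists $a\in d^{-1}(q)$ with $c\in a\Cc$, and that $a\Cc$ depends only on $c$ and $q$. Then $d$ is controlled.
\end{lem}
\begin{proof}
Fix $c\in a\vee b$, and let $q\le d(c)$ be the least upper bound of $d(a)$ and $d(b)$. Choose $c'\in d^{-1}(q)$ with $c\in c'\Cc$, and $a'\in d^{-1}(d(a))$ with $c'\in a'\Cc$. Then $c\in a'\Cc$, so $a'\Cc=a\Cc$ and $c'\in a\Cc$. Likewise $c'\in b\,\Cc$. So $c'\in c''\Cc$ for some $c''\in a\vee b$, and independence forces $c''=c$. Hence $d(c)\le q$.
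\end{proof}

\begin{example}\label{ex:selfsimilar}
Let $(Q,P)$ be weakly quasi-lattice ordered. A \emph{$P$-graph} is a category $\Lambda$ with a functor $d\colon\Lambda\to P$ such that each factorisation of $d(\lambda)$ in $P$ lifts to a unique factorisation of $\lambda$. A \emph{$k$-graph} is an $\NN^k$-graph. A \emph{self-similar action} of a groupoid $\Gg$ on $\Lambda$ (see \cite[Section~2.2]{MS2}) amounts to a category $\Lambda\bowtie\Gg$ containing $\Lambda$ and $\Gg$ as wide subcategories, in which each element is uniquely of the form $\lambda g$, and in which the factorisations
\[
g\lambda=(g\la\lambda)(g\ra\lambda)
\]
satisfy $d(g\la\lambda)=d(\lambda)$. The action is \emph{jointly faithful} if for every $v\in\Lambda^0$ and every degree there is a path $\lambda\in v\Lambda$ of that degree for which $g\mapsto(g\la\lambda,g\ra\lambda)$ is injective on $v\Gg v$.

If $\Lambda$ is finitely aligned, then $\Cc=\Lambda\bowtie\Gg$ is left cancellative and finitely aligned \cite[Lemma~3.6]{MS2}. The formula $d(\lambda g)=d(\lambda)$ defines a functor with $d^{-1}(e)=\Gg=\Cc^\times$. If $\lambda g=(\mu h)(\nu h')$, then $\lambda=\mu(h\la\nu)$, so $\mu h\,\Cc=\mu\Cc$ is determined by $\lambda$ and $d(\mu)$. By Lemma~\ref{lem:factorisation}, $\Lambda\bowtie\Gg$ is controlled by $Q$.
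\end{example}

Lemma~\ref{lem:factorisation} also applies to the generalised higher-rank graphs of \cite{LV22,BV26} when they are left cancellative and finitely aligned.

\subsection{Twisted \texorpdfstring{$C^*$}{C*}-algebras}

To treat single cocycles and homotopies together, we fix a compact metrisable space $X$. In applications it is a point or $\II\coloneqq[0,1]$. A \emph{$C(X)$-algebra} is a $C^*$-algebra $B$ with a unital homomorphism from $C(X)$ to the centre of its multiplier algebra. For open $U\subseteq X$ we write
\[
B(U)\coloneqq\overline{C_0(U)B}.
\]
On $C(X)$-algebras and $C(X)$-linear maps, the operation $B\mapsto B(U)$ preserves short exact sequences, direct sums, closures of increasing unions, inclusions of full hereditary subalgebras, and crossed products. All of our crossed products are full.

A \emph{family of $2$-cocycles} on $\Cc$ is a map $\Sigma\colon\Cc^2\to C(X,\TT)$ satisfying
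\[
\Sigma(b,c)\Sigma(a,bc)=\Sigma(a,b)\Sigma(ab,c)\quad\text{and}\quad\Sigma(r(c),c)=1=\Sigma(c,s(c)).
\]
It is a \emph{$2$-cocycle} if $X$ is a point, and a \emph{homotopy of $2$-cocycles} if $X=\II$. We write $\Sigma_t$ for its value at $t\in X$.

\begin{dfn}[cf.~{\cite[Definitions 3.9 and 4.2]{MS2}}]
A \emph{$\Sigma$-twisted representation} of $\Cc$ in a $C(X)$-algebra is a family $(S_c)_{c\in\Cc}$ of partial isometries, with range projections $p_c\coloneqq S_cS_c^*$, such that
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $S_aS_b=\Sigma(a,b)S_{ab}$ if $s(a)=r(b)$, and $S_aS_b=0$ otherwise,
\item\label{R2} $S_c^*S_c=S_{s(c)}$, and
\item\label{R3} $p_ap_b=\bigvee_{c\in a\vee b}p_c$.
\end{enumerate}
The \emph{Toeplitz algebra} $\Tt C^*_X(\Cc,\Sigma)$ is the universal $C(X)$-algebra generated by such a family. A \emph{relation} is a pair $(w,E)$ with $w\in\Cc^0$ and $E\subseteq w\Cc$ finite. For a set $\Ee$ of relations, the \emph{relative Cuntz--Krieger algebra} $C^*_X(\Cc,\Sigma;\Ee)$ is the quotient of $\Tt C^*_X(\Cc,\Sigma)$ by the ideal generated by the projections
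\[
\Delta_{w,E}\coloneqq S_w\prod_{c\in E}(S_w-p_c),\qquad(w,E)\in\Ee.
\]
\end{dfn}

We write $S_c$ for the generators of each of these algebras. We omit $\Ee$ when it consists of all $(w,E)$ with $E$ exhaustive, and we omit $X$ when it is a point. Then $C^*(\Cc,\sigma)$ and, by \cite[Corollary~4.7]{MS2}, $C^*_\II(\Cc,\Sigma)$ are the algebras of \cite{MS2}.

For $g\in\Cc^\times$, relations \ref{R1} and \ref{R2} give
\begin{equation}\label{eq:invertible}
S_g^*=\overline{\Sigma(g,g^{-1})}S_{g^{-1}}\quad\text{and}\quad p_g=S_{r(g)}.
\end{equation}
So for a groupoid \ref{R3} is automatic and $\Tt C^*_X=C^*_X$. For a group $G$, the algebra $C^*_X(G,\Sigma)$ is the usual full twisted crossed product of $C(X)$ by the trivial action. In particular, there are canonical homomorphisms
\[
C^*_X(G_v,\Sigma)\longrightarrow C^*_X(\Cc^\times,\Sigma)\overset{\iota}{\longrightarrow}\Tt C^*_X(\Cc,\Sigma).
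\]
Conjugation by the regular $\overline\Sigma$-representation is a $C(X)$-linear action of $G$ on $C(X,\Kk)$, where $\Kk=\Kk(\ell^2(G))$. By the stabilisation trick \cite{PR89}, for every subgroup $H\le G$ we have a $C(X)$-linear isomorphism
\begin{equation}\label{eq:stabilisation}
C(X,\Kk)\rtimes H\cong C^*_X(H,\Sigma)\otimes\Kk.
\end{equation}

\subsection{Admissible classes}

\begin{dfn}
A nonempty class $\Nf$ of separable $C^*$-algebras is \emph{admissible} if
\begin{enumerate}
\item it is closed under $KK$-equivalence,
\item whenever it contains two terms of a short exact sequence, it contains the third, and
\item it contains $\overline{\bigcup_mB_m}$ whenever it contains each of $B_1\subseteq B_2\subseteq\cdots$.
\end{enumerate}
\end{dfn}

An admissible class contains all contractible algebras, and is closed under Morita equivalence, countable direct sums, suspensions and mapping cones.

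\begin{example}\label{ex:classes}
The class $\Nf_K$ of algebras with trivial $K$-theory is admissible. The six-term and Milnor sequences in $E$-theory \cite{GHT00} show that the classes
\begin{align*}
\Nf_E&\coloneqq\{B: E_*(B,D)=0\text{ for all separable }D\},\\
\Nf_{\mathrm{UCT}}&\coloneqq\{B: E_*(B,D)=0\text{ for all }D\in\Nf_K\}
\end{align*}
are admissible too. A surjection of separable $C^*$-algebras induces an isomorphism in $K$-theory if and only if its kernel is in $\Nf_K$, and is invertible in $E$-theory if and only if its kernel is in $\Nf_E$. For nuclear $B$ we have $E_*(B,\cdot)=KK_*(B,\cdot)$, so nuclear algebras in $\Nf_{\mathrm{UCT}}$ satisfy the UCT \cite[Theorem~23.10.5]{Bla98}.
\end{example}

We use the following consequence of the Higson--Kasparov theorem \cite{HK01}, due to Meyer and Nest \cite[Sections 8 and 9]{MN06}. Let $Q$ have the Haagerup property. Suppose that a class of separable $Q$-$C^*$-algebras contains $C_0(Q/F)$ for every finite subgroup $F$, and is closed under $KK^Q$-equivalence, suspensions, mapping cones and countable direct sums. Then it contains $\CC$.

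\begin{prop}[cf.~{\cite[Section~9]{MN06}}]\label{prop:goingdown}
Let $\Nf$ be admissible, and let a group $Q$ with the Haagerup property act on a separable $C^*$-algebra $B$. If $B\rtimes F\in\Nf$ for every finite subgroup $F\le Q$, then $B\rtimes Q\in\Nf$.
\end{prop}
\begin{proof}
The functor $D\mapsto(D\otimes B)\rtimes Q$ takes $KK^Q$-equivalences to $KK$-equivalences, and commutes with suspensions, mapping cones and direct sums. By Green's imprimitivity theorem, it takes $C_0(Q/F)$ to an algebra Morita equivalent to $B\rtimes F$. So the class of those $D$ that it takes into $\Nf$ contains $\CC$.
\end{proof}

\section{Twisted \texorpdfstring{$C^*$}{C*}-algebras of controlled categories}\label{sec:structure}

In this section we show how $C^*_X(\Cc,\Sigma;\Ee)$ is assembled from the algebras $C^*_X(G_v,\Sigma)$.

\smallskip
\noindent\textbf{Standing assumptions:} We fix a controlled functor $d\colon\Cc\to P\subseteq Q$, a family $\Sigma$ of $2$-cocycles on $\Cc$, and a set $\Ee$ of relations. We write $T\coloneqq\Tt C^*_X(\Cc,\Sigma)$, and $J$ for the kernel of the quotient map $T\to C^*_X(\Cc,\Sigma;\Ee)$.

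\subsection{Spanning elements and induced representations}

\begin{lem}\label{lem:span}
For $a,b\in\Cc$ we have
\begin{equation}\label{eq:product}
p_ap_b=\sum_{c\in a\vee b}p_c\quad\text{and}\quad
S_a^*S_b=\sum_{a\alpha=b\beta\in a\vee b}\overline{\Sigma(a,\alpha)}\Sigma(b,\beta)S_\alpha S_\beta^*.
\end{equation}
Consequently, $T=\clsp\{fS_aS_b^*: f\in C(X),\ s(a)=s(b)\}$.
\end{lem}
\begin{proof}
Suppose that $c,c'\in a\vee b$ and $x\in c\vee c'$. By \ref{C2} we have $d(c)=d(c')$, and then $d(x)=d(c)$. By \ref{C1}, $x=cg=c'g'$ with $g$ and $g'$ invertible, so $c=c'$ by independence. Hence the $p_c$, $c\in a\vee b$, are mutually orthogonal by \ref{R3}, which gives the first formula. For the second, write $S_a^*S_b=S_a^*p_ap_bS_b$, and note that if $c=a\alpha=b\beta$ then $p_c=\overline{\Sigma(a,\alpha)}\Sigma(b,\beta)S_aS_\alpha S_\beta^*S_b^*$. It follows that the given span is a $C^*$-subalgebra, and it contains the generators.
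\end{proof}

\begin{lem}\label{lem:induced}
For each $v\in\Cc^0$ there is a representation $\pi_v$ of $T$ such that
\begin{enumerate}
\item the composition of $\pi_v$ with the canonical map $C^*_X(G_v,\Sigma)\to T$ is injective, and
\item $\pi_v(\Delta_{w,E})=0$ for every relation $(w,E)$ with $w\Cc v\subseteq E\Cc$.
\end{enumerate}
In particular, $\pi_v(S_w)=0$ if $w\Cc v=\varnothing$.
\end{lem}
\begin{proof}
Represent $C^*_X(G_v,\Sigma)$ faithfully and unitally on a Hilbert space $\Hh$, and write $u_g$ for its generators. By left cancellativity, $G_v$ acts freely on the right of $\Cc v$. Let $\Ff$ be the Hilbert space of functions $\xi\colon\Cc v\to\Hh$ such that
\begin{equation}\label{eq:equivariant}
\xi(xg)=\Sigma(x,g)u_g^*\xi(x)\qquad(x\in\Cc v,\ g\in G_v)
\end{equation}
and $\|\xi\|^2\coloneqq\sum_{xG_v\in\Cc v/G_v}\|\xi(x)\|^2<\infty$. The cocycle identity gives
\[
\Sigma(xg,h)\Sigma(x,g)u_h^*u_g^*=\Sigma(x,gh)u_{gh}^*,
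\]
so the values of $\xi$ can be prescribed freely on a set of representatives for $\Cc v/G_v$. Let $C(X)$ act pointwise on $\Ff$. For $c\in\Cc$ define
\[
(L_c\xi)(cx)\coloneqq\Sigma(c,x)\xi(x)\quad(x\in s(c)\Cc v),\qquad L_c\xi\coloneqq0\text{ off }c\,\Cc v.
\]
This is well defined by left cancellativity. The cocycle identity for $(c,x,g)$ shows that $L_c\xi$ satisfies \eqref{eq:equivariant}, and the identity for $(a,b,x)$ gives \ref{R1}. The operator $L_c$ is a partial isometry from the functions supported on $s(c)\Cc v$ onto those supported on $c\,\Cc v$. This gives \ref{R2} and \ref{R3}, and hence a representation $\pi_v$ of $T$. It also shows that $\pi_v(\Delta_{w,E})$ is the projection onto the functions supported on $w\Cc v\setminus E\Cc$, which proves~(ii). The last assertion is the case $E=\varnothing$.

The map $\xi\mapsto\xi(v)$ identifies the functions supported on $G_v$ with $\Hh$. For $g\in G_v$ this subspace is invariant under $L_g$, and
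\[
(L_g\xi)(v)=\Sigma(g,g^{-1})\xi(g^{-1})=\Sigma(g,g^{-1})u_{g^{-1}}^*\xi(v)=u_g\xi(v).
\]
So the composition in (i) contains a faithful representation.
\end{proof}

\subsection{Composition series}

For $V\subseteq\Cc^0$, let $\Cc|_V$ be the set of morphisms whose range and source both lie in $V$.

\begin{dfn}
A set $V\subseteq\Cc^0$ is \emph{layered} if
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $V$ is a union of orbits,
\item\label{L2} $a\vee b\subseteq\Cc|_V$ for all $a,b\in\Cc|_V$, and
\item\label{L3} there are $n\in\NN$ and $h\colon V\to\{1,\dots,n\}$ such that $h(r(c))\le h(s(c))$ for all $c\in\Cc|_V$, with equality if and only if $c$ is invertible.
\end{enumerate}
We call $\Cc$ \emph{locally layered} if $\Cc^0$ is the union of an increasing sequence of layered sets.
\end{dfn}

\begin{ntn}\label{ntn:series}
Given $V$, $n$ and $h$ as above and $1\le j\le n+1$, put
\[
I_j\coloneqq\clsp\{fS_aS_b^*: f\in C(X),\ a,b\in\Cc|_V,\ s(a)=s(b),\ h(s(a))\ge j\}\subseteq T,
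\]
and $T_V\coloneqq I_1$. By \eqref{eq:product}, a product $S_aS_b^*S_{a'}S_{b'}^*$ of spanning elements is a $C(X)$-linear combination of elements $S_{a\beta}S_{b'\alpha}^*$ with $b\beta=a'\alpha\in b\vee a'$. Here $s(\beta)\in V$ by \ref{L2}, and $h(s(\beta))\ge\max\{h(s(a)),h(s(a'))\}$ by \ref{L3}. So $T_V$ is a $C^*$-algebra, and
\[
T_V=I_1\supseteq I_2\supseteq\dots\supseteq I_{n+1}=\{0\}
\]
are ideals in it. Let $J_V$ be the ideal \emph{of $T_V$} generated by those $\Delta_{w,E}$ for which $(w,E)\in\Ee$, $w\in V$ and $E\subseteq\Cc|_V$. The algebras
\[
M_j\coloneqq(I_j+J_V)/(I_{j+1}+J_V),\qquad1\le j\le n,
\]
are the subquotients of a composition series for $T_V/J_V$.
\end{ntn}

The ideal $J_V$ may be smaller than $J\cap T_V$; we never need $T_V/J_V$ to embed in $T/J$.

\begin{prop}\label{prop:series}
Let $V$ be layered and fix $1\le j\le n$. Let $W_j$ be a set of representatives for the orbits in $h^{-1}(j)$, and put $W_j^\Ee\coloneqq\{v\in W_j: S_v\notin I_{j+1}+J_V\}$. Then the canonical map
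\[
\bigoplus_{v\in W_j^\Ee}C^*_X(G_v,\Sigma)\longrightarrow M_j
\]
is an isomorphism onto a full hereditary subalgebra. If $\Ee=\varnothing$, then $W_j^\Ee=W_j$.
\end{prop}
\begin{proof}
The algebra $M_j$ is densely spanned by the images of the $fS_aS_b^*$ with $a,b\in\Cc|_V$, $s(a)=s(b)$ and $h(s(a))=j$. For such an element, $S_a$ and $S_b$ lie in $I_j$, and $S_{s(a)}=S_gS_vS_g^*$ for some $v\in W_j$ and some invertible $g$. So the images of the $S_v$, $v\in W_j^\Ee$, generate $M_j$ as an ideal.

For $v,w\in W_j$, the product $S_v(fS_aS_b^*)S_w$ vanishes unless $r(a)=v$ and $r(b)=w$. In that case $a$ and $b$ are invertible by \ref{L3}. Then $v=w$, and the product lies in $C(X)S_{ab^{-1}}$ by \eqref{eq:invertible}. So the range of the canonical map is the hereditary subalgebra generated by the images of the $S_v$, and it is full.

Fix $v\in W_j$. If $w\in V$ and $h(w)>j$, then $w\Cc v=\varnothing$ by \ref{L3}. So the representation $\pi_v$ of Lemma~\ref{lem:induced} annihilates $I_{j+1}$. Since $\pi_v(S_v)\neq0$, this proves the last assertion.

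Now suppose that $v\in W_j^\Ee$. By Lemma~\ref{lem:induced}(i), injectivity will follow once we show that $\pi_v$ also annihilates $J_V$. Let $\Delta_{w,E}$ be one of the generators of $J_V$. By Lemma~\ref{lem:induced}(ii), it is enough to rule out the existence of $x\in w\Cc v\setminus E\Cc$.

Suppose that $x$ is such an element; note that $x\in\Cc|_V$. Let $c\in E$ and $x\alpha\in x\vee c$. Then $\alpha\in\Cc|_V$ by \ref{L2}. Since $x\alpha\in c\,\Cc$ but $x\notin c\,\Cc$, the element $\alpha$ is not invertible, so $h(s(\alpha))>j$. By \eqref{eq:product}, it follows that $p_xp_c\in I_{j+1}$ for all $c\in E$. Expanding the product that defines $\Delta_{w,E}$ now gives $p_x-p_x\Delta_{w,E}\in I_{j+1}$. Thus $p_x$, and hence $S_v=S_x^*p_xS_x$, belongs to $I_{j+1}+J_V$. This contradicts $v\in W_j^\Ee$.
\end{proof}

\subsection{Skew products}

For a subgroup $H\le Q$, let $\Cc_H$ be the category $(H\backslash Q)\times\Cc$ with
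\begin{gather*}
r(Hq,c)=(Hq,r(c)),\qquad s(Hq,c)=(Hqd(c),s(c)),\\
(Hq,a)(Hqd(a),b)=(Hq,ab).
\end{gather*}
It is left cancellative and finitely aligned, with $(Hq,a)\vee(Hq,b)=\{Hq\}\times(a\vee b)$. We pull $d$ and $\Sigma$ back along the projection $\Cc_H\to\Cc$. Then $d$ is controlled on $\Cc_H$, we have $(\Cc_H)^\times=(\Cc^\times)_H$, and the isotropy group at $(Hq,v)$ is $G_v$ with its original family of cocycles. Let $\Ee_H$ consist of the relations $((Hq,w),\{Hq\}\times E)$ with $q\in Q$ and $(w,E)\in\Ee$, and put
\[
A_H\coloneqq C^*_X(\Cc_H,\Sigma;\Ee_H).
\]
So $A_Q=C^*_X(\Cc,\Sigma;\Ee)$. The group $Q$ acts $C(X)$-linearly on $A_{\{e\}}$ by $q'\cdot S_{(q,c)}=S_{(q'q,c)}$. The next lemma is a version of the usual duality for skew products. We give a proof that uses only universal properties.

\begin{lem}\label{lem:duality}
Fix $H\le Q$ and a set $Y\subseteq Q$ of representatives for $H\backslash Q$. Define $\kappa\colon Q\to H$ by $q\in\kappa(q)Y$, and let $(u_h)_{h\in H}$ be the canonical unitary multipliers of $A_{\{e\}}\rtimes H$. There is a $C(X)$-linear isomorphism $\phi$ of $A_H$ onto a full corner of $A_{\{e\}}\rtimes H$ such that
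\[
\phi(S_{(Hq,c)})=S_{(q,c)}u_{\kappa(qd(c))}\qquad(q\in Y,\ c\in\Cc).
\]
\end{lem}
\begin{proof}
We have $\kappa(hq)=h\kappa(q)$ for $h\in H$. Fix $q\in Y$ and $(a,b)\in\Cc^2$, and write $qd(a)=hq'$ with $h\in H$ and $q'\in Y$. The partial isometry $S_{(q,a)}u_h$ has initial projection $S_{(q',s(a))}$ and final projection $p_{(q,a)}$, and
\[
S_{(q,a)}u_hS_{(q',b)}u_{\kappa(q'd(b))}=S_{(q,a)}S_{(qd(a),b)}u_{\kappa(qd(ab))}=\Sigma(a,b)S_{(q,ab)}u_{\kappa(qd(ab))}.
\]
This gives \ref{R1} and \ref{R2}. Relation \ref{R3} and the relations in $\Ee_H$ involve only range projections, so they follow from the corresponding relations in $A_{\{e\}}$. Hence $\phi$ exists.

The sum $y\coloneqq\sum_{q\in Y,\,v\in\Cc^0}S_{(q,v)}$ converges strictly to a multiplier projection. It is full because each $S_{(q,v)}$ is conjugate under some $u_h$ to a subprojection of $y$, and the corner it defines contains the range of $\phi$. By Lemma~\ref{lem:span}, the crossed product is densely spanned by the elements $z=fS_{(q,a)}S_{(q',b)}^*u_h$ with $s(a)=s(b)$ and $qd(a)=q'd(b)$. We have $yzy=0$ unless $q$ and $h^{-1}q'$ both lie in $Y$, and in that case
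\[
yzy=z=fS_{(q,a)}u_hS_{(h^{-1}q',b)}^*=\phi(fS_{(Hq,a)}S_{(Hq',b)}^*).
\]
So $\phi$ maps onto the corner.

Let $\theta_{h,h'}$ be the matrix units in $\Kk(\ell^2(H))$, and let $\lambda$ be the left regular representation of $H$. An element $q\in Q$ is determined by $Hq$ and $\kappa(q)$, so the elements $S_{(Hq,c)}\otimes\theta_{\kappa(q),\kappa(qd(c))}$, for $(q,c)\in Q\times\Cc$, satisfy the defining relations of $A_{\{e\}}$. The resulting homomorphism is covariant for $1\otimes\lambda$, so it integrates to a homomorphism $\psi\colon A_{\{e\}}\rtimes H\to A_H\otimes\Kk(\ell^2(H))$. Checking on generators gives $\psi(\phi(x))=x\otimes\theta_{e,e}$ for all $x\in A_H$. So $\phi$ is injective.
\end{proof}

\begin{lem}\label{lem:finite}
If $F\le Q$ is finite, then $\Cc_F$ is locally layered.
\end{lem}
\begin{proof}
Write $Q$ as an increasing union of finite sets $D_m'$ with $FD_m'=D_m'$. Let $D_m$ consist of the least upper bounds of those nonempty subsets of $D_m'$ that have one. The $D_m$ are finite and increase to $Q$, and $FD_m=D_m$ because the order is left invariant. If two elements of $D_m$ have a least upper bound, then it is the least upper bound of the union of two subsets of $D_m'$, so it lies in $D_m$.

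We claim that $V_m\coloneqq(F\backslash D_m)\times\Cc^0$ is layered. Condition \ref{L1} holds because invertibles have degree $e$. If $qd(a),qd(b)\in D_m$ and $c\in a\vee b$, then $qd(c)\in D_m$ by \ref{C2} and left invariance. This gives \ref{L2}. For \ref{L3}, put $h(Fq,v)\coloneqq|\{q'\in D_m: q'\le q\}|$, which depends only on $Fq$. If $q,qd(c)\in D_m$, then $h(Fq,r(c))\le h(Fqd(c),s(c))$. Equality holds exactly when $d(c)=e$, that is, when $c$ is invertible.
\end{proof}

\subsection{Reduction to isotropy groups}

Part (ii) of the next theorem belongs to a familiar family of results. For Toeplitz algebras of correspondences, and of product systems over $\NN^k$, see \cite{Pim97,Fle18}. For untwisted formulas of this kind obtained from the Baum--Connes conjecture, see \cite{CEL13,LM26}.

\begin{thm}\label{thm:reduction}
Suppose that $Q$ has the Haagerup property, and let $U\subseteq X$ be open.
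\begin{enumerate}
\item If an admissible class $\Nf$ contains $C^*_X(G_v,\Sigma)(U)$ for every $v\in\Cc^0$, then it contains $C^*_X(\Cc,\Sigma;\Ee)(U)$.
\item If $W\subseteq\Cc^0$ is a set of representatives for the orbits, then the canonical maps induce an isomorphism
\[
\bigoplus_{v\in W}K_*\big(C^*_X(G_v,\Sigma)(U)\big)\cong K_*\big(\Tt C^*_X(\Cc,\Sigma)(U)\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) First suppose that $\Cc^0$ is an increasing union of layered sets $V_m$, and let $V$ be one of them. By Proposition~\ref{prop:series}, each $M_j(U)$ is Morita equivalent to a countable direct sum of algebras in $\Nf$. So $(T_V/J_V)(U)\in\Nf$. The same argument with $\Ee=\varnothing$ gives $T_V(U)\in\Nf$, and therefore $J_V(U)\in\Nf$.

By Lemma~\ref{lem:span}, the $T_{V_m}$ increase to a dense subalgebra of $T$. So $\overline{\bigcup_mJ_{V_m}}$ is an ideal of $T$ contained in $J$. Each relation involves only finitely many objects, so this ideal contains the generators of $J$, and hence equals $J$. Thus $T(U)$ and $J(U)$ belong to $\Nf$, and so does their quotient $C^*_X(\Cc,\Sigma;\Ee)(U)$.

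For general $\Cc$, Lemma~\ref{lem:finite} and the case just treated give $A_F(U)\in\Nf$ for every finite $F\le Q$. By Lemma~\ref{lem:duality}, $A_{\{e\}}(U)\rtimes F\in\Nf$ for all such $F$. Proposition~\ref{prop:goingdown} gives $A_{\{e\}}(U)\rtimes Q\in\Nf$, and then Lemma~\ref{lem:duality} gives $A_Q(U)\in\Nf$.

(ii) Put $T'\coloneqq C^*_X(\Cc^\times,\Sigma)$. Applying Proposition~\ref{prop:series} to $\Cc^\times$, with $V=\Cc^0$, $n=1$ and $\Ee=\varnothing$, shows that $\bigoplus_{v\in W}C^*_X(G_v,\Sigma)$ is a full hereditary subalgebra of $T'$ (compare \cite[Proposition~4.14]{MS2}). So we must show that $\iota\colon T'(U)\to T(U)$ induces an isomorphism in $K$-theory. We take $\Ee=\varnothing$ from now on.

Again, suppose first that $\Cc$ is locally layered. A layered set $V$ for $\Cc$ is layered for $\Cc^\times$ with the same $h$. Let $T_V'$, $I_j'$ and $M_j'$ be the algebras of Notation~\ref{ntn:series} for $\Cc^\times$. Then $\iota(I_j')\subseteq I_j$, and the induced map $M_j'\to M_j$ intertwines the two embeddings of $\bigoplus_{v\in W_j}C^*_X(G_v,\Sigma)$ as a full hereditary subalgebra given by Proposition~\ref{prop:series}. So $M_j'(U)\to M_j(U)$ induces an isomorphism in $K$-theory. By the Five Lemma, so does $T_V'(U)\to T_V(U)$, and by continuity of $K$-theory, so does $T'(U)\to T(U)$.

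For general $\Cc$ and $H\le Q$, let
\[
\iota_H\colon C^*_X((\Cc^\times)_H,\Sigma)(U)\longrightarrow\Tt C^*_X(\Cc_H,\Sigma)(U)
\]
be the canonical map. Let $Z$ be the mapping cone of the $Q$-equivariant map $\iota_{\{e\}}$, so that $Z\rtimes H$ is the mapping cone of $\iota_{\{e\}}\rtimes H$. The embeddings of Lemma~\ref{lem:duality} for $\Cc^\times$ and for $\Cc$ intertwine $\iota_H$ with $\iota_{\{e\}}\rtimes H$. Hence $K_*(\iota_H)$ is an isomorphism if and only if $Z\rtimes H\in\Nf_K$. This holds for finite $H$ by Lemma~\ref{lem:finite} and the preceding paragraph, so it holds for $H=Q$ by Proposition~\ref{prop:goingdown}.
\end{proof}

\section{Homotopies of cocycles}\label{sec:homotopy}

Let $\Sigma$ be a homotopy of $2$-cocycles on $\Cc$, let $t\in\II$, and put $B=C^*_\II(\Cc,\Sigma;\Ee)$. The quotient $B/B(\II\setminus\{t\})$ has the universal property of $C^*(\Cc,\Sigma_t;\Ee)$ (see \cite[Lemma~4.10]{MS2}). So evaluation at $t$ is a surjection
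\[
\varepsilon_t\colon C^*_\II(\Cc,\Sigma;\Ee)\longrightarrow C^*(\Cc,\Sigma_t;\Ee)
\]
with kernel $B(\II\setminus\{t\})$. Following \cite[Definition~4.11]{MS2}, we say that \emph{$K_*(C^*(\Cc,\bullet))$ is constant along homotopies} if $\varepsilon_t\colon C^*_\II(\Cc,\Sigma)\to C^*(\Cc,\Sigma_t)$ induces an isomorphism in $K$-theory for all $\Sigma$ and $t$.

\subsection{Invariance of \texorpdfstring{$K$}{K}-theory}

Here is our main theorem. By Example~\ref{ex:selfsimilar}, it applies to every self-similar action of a groupoid on a finitely aligned $k$-graph.

\begin{thm}\label{thm:main}
Let $\Cc$ be a countable finitely aligned left-cancellative small category that is controlled by a group with the Haagerup property. Let $\Sigma$ be a homotopy of $2$-cocycles on $\Cc$, and fix $t\in\II$. The following are equivalent.
\begin{enumerate}
\item For every $v\in\Cc^0$, the map $\varepsilon_t\colon C^*_\II(G_v,\Sigma)\to C^*(G_v,\Sigma_t)$ induces an isomorphism in $K$-theory.
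\item For every set $\Ee$ of relations, the map $\varepsilon_t\colon C^*_\II(\Cc,\Sigma;\Ee)\to C^*(\Cc,\Sigma_t;\Ee)$ induces an isomorphism in $K$-theory.
\item The map $\varepsilon_t\colon\Tt C^*_\II(\Cc,\Sigma)\to\Tt C^*(\Cc,\Sigma_t)$ induces an isomorphism in $K$-theory.
\end{enumerate}
If each $G_v$ either has the Haagerup property or satisfies $H^2(G_v;\RR)=0$, then these conditions hold, and all of these maps are invertible in $E$-theory.
\end{thm}

We deduce this by applying Theorem~\ref{thm:reduction} to the kernels of the evaluation maps. The next proposition supplies the input for the final assertion. For groups with the Haagerup property, its proof follows the method of \cite[Section~1]{ELPW10}.

\begin{prop}\label{prop:groups}
Let $G$ be a group that has the Haagerup property or satisfies $H^2(G;\RR)=0$. Let $\Sigma$ be a homotopy of $2$-cocycles on $G$, fix $t\in\II$, and put $U=\II\setminus\{t\}$. Then $C^*_\II(G,\Sigma)(U)$ belongs to every admissible class.
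\end{prop}
\begin{proof}
Suppose that $H^2(G;\RR)=0$. By path lifting, $\Sigma_x=\Sigma_0e^{ic_x}$ for unique functions $c_x\colon G\times G\to\RR$ that depend continuously on $x\in\II$ and satisfy $c_0=0$. Since $\II$ is connected, each $c_x$ is a normalised real $2$-cocycle, and hence a coboundary.

Let $(C_n,\partial)$ be the normalised bar complex of $G$ with real coefficients, and choose a linear map $\rho\colon C_1\to C_2$ with $\partial\rho\partial=\partial$ on $C_2$. Regard $c_x$ as a functional on $C_2$ and put $b_x\coloneqq c_x\circ\rho$. Since $c_x$ factors through $\partial$, we have $b_x\circ\partial=c_x$. Since each $\rho(g)$ is a finite sum, $b_\bullet(g)\colon x\mapsto b_x(g)$ is continuous. So $S_g\mapsto e^{ib_\bullet(g)}\otimes S_g$ defines a $C(\II)$-linear isomorphism $C^*_\II(G,\Sigma)\cong C(\II)\otimes C^*(G,\Sigma_0)$. Thus $C^*_\II(G,\Sigma)(U)\cong C_0(U)\otimes C^*(G,\Sigma_0)$ is contractible.

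Now suppose that $G$ has the Haagerup property, and let $\Nf$ be admissible. The case just treated includes finite groups, so \eqref{eq:stabilisation} gives $C_0(U,\Kk)\rtimes F\in\Nf$ for every finite $F\le G$. Proposition~\ref{prop:goingdown} and \eqref{eq:stabilisation} then give $C^*_\II(G,\Sigma)(U)\in\Nf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $U=\II\setminus\{t\}$. Each of the evaluation maps, with domain $B$ say, induces an isomorphism in $K$-theory if and only if $B(U)\in\Nf_K$. So (i) implies (ii) by Theorem~\ref{thm:reduction}(i). Taking $\Ee=\varnothing$ shows that (ii) implies (iii). Every $v$ belongs to some set of orbit representatives, so (iii) implies (i) by Theorem~\ref{thm:reduction}(ii). The final assertion follows from Proposition~\ref{prop:groups} and Theorem~\ref{thm:reduction}(i) with $\Nf=\Nf_E$.
\end{proof}

The next corollary contains \cite[Theorem~4.13]{MS2}, because a discrete groupoid is amenable exactly when its isotropy groups are, and amenable groups have the Haagerup property.

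\begin{cor}\label{cor:selfsimilar}
Let $\Gg$ be a countable discrete groupoid acting self-similarly on a finitely aligned $k$-graph $\Lambda$. Let $\sigma_0$ and $\sigma_1$ be homotopic $2$-cocycles on $\Lambda\bowtie\Gg$, and put $B_i\coloneqq C^*(\Lambda\bowtie\Gg,\sigma_i)$.
\begin{enumerate}
\item If $K_*(C^*(v\Gg v,\bullet))$ is constant along homotopies for every $v\in\Lambda^0$, then so is $K_*(C^*(\Lambda\bowtie\Gg,\bullet))$, and $K_*(B_0)\cong K_*(B_1)$.
\item If each $v\Gg v$ has the Haagerup property or satisfies $H^2(v\Gg v;\RR)=0$, then the hypothesis of \textup{(i)} holds, and $B_0$ and $B_1$ are $E$-equivalent.
\item If each $v\Gg v$ is amenable, then $B_0$ and $B_1$ are nuclear, satisfy the UCT, and are $KK$-equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
The category $\Cc=\Lambda\bowtie\Gg$ is controlled by $\ZZ^k$ and has isotropy groups $v\Gg v$. So (i) and (ii) follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:groups}.

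For (iii), let $X$ be a point. Each $C^*(v\Gg v,\sigma_i)$ is nuclear, and nuclearity passes to direct sums, Morita equivalent algebras, extensions and inductive limits. So $\Tt C^*(\Cc_{\{e\}},\sigma_i)$ is nuclear by Proposition~\ref{prop:series} and Lemma~\ref{lem:finite}. Hence its quotient $A_{\{e\}}$ is nuclear, as is $A_{\{e\}}\rtimes\ZZ^k$. By Lemma~\ref{lem:duality}, so is $B_i$. The $E$-equivalence of (ii) is therefore a $KK$-equivalence. Finally, $\Nf_{\mathrm{UCT}}$ contains all finite-dimensional algebras, so it contains each $C^*(v\Gg v,\sigma_i)$ by \eqref{eq:stabilisation} and Proposition~\ref{prop:goingdown}. By Theorem~\ref{thm:reduction}(i), it contains $B_i$.
\end{proof}

\begin{rmk}
The Toeplitz algebra in Theorem~\ref{thm:main}(iii) cannot be replaced by the Cuntz--Krieger algebra. If $\Cc$ is the product of the free monoid on two letters with a group $G$, and $\Sigma$ is pulled back from $G$, then $C^*_\II(\Cc,\Sigma)\cong\Oo_2\otimes C^*_\II(G,\Sigma)$. This algebra and its fibres have trivial $K$-theory whatever $G$ is.
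\end{rmk}

\subsection{Failure of invariance}

We first decide which groups with property~(T) satisfy the hypothesis of Corollary~\ref{cor:selfsimilar}(i). If $G$ has property~(T), then there are a finite set $K\subseteq G$ and $\delta>0$ such that, in any unitary representation $\pi$, each vector $\eta$ is within $\delta^{-1}\max_{g\in K}\|\pi(g)\eta-\eta\|$ of an invariant vector \cite[Chapter~1]{BHV08}. So the spectrum of $\sum_{g\in K}(1-S_g)^*(1-S_g)$ in $C^*(G)$ is contained in $\{0\}\cup[\delta^2,\infty)$. The spectral projection at $0$ is the \emph{Kazhdan projection}; in each representation it projects onto the invariant vectors. The Hilbert--Schmidt argument in the next proof is a known device; compare \cite{NPS07}.

\begin{prop}\label{prop:T}
Let $G$ have property~\textup{(T)}. Then $K_*(C^*(G,\bullet))$ is constant along homotopies if and only if $H^2(G;\RR)=0$.
\end{prop}
\begin{proof}
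Sufficiency follows from Proposition~\ref{prop:groups}. So suppose that $H^2(G;\RR)\ne0$. Then there is a normalised real $2$-cocycle $c$ that takes the value $1$ on some integral $2$-cycle. Put $\Sigma_t\coloneqq e^{itc}$. For $0<t\le1$ this takes the value $e^{it}\neq1$ on the same cycle, so it is not a coboundary. With $K$ and $\delta$ as above, let
\[
a\coloneqq\sum_{g\in K}(1-S_g)^*(1-S_g)\in C^*_\II(G,\Sigma).
\]

We claim that $\varepsilon_t(a)\ge\delta^2/36$ for $t>0$. If not, there are a $\Sigma_t$-twisted unitary representation $\pi$ and a unit vector $\xi$ such that $\|\pi(g)\xi-\xi\|\le\delta/6$ for all $g\in K$. Now $\Ad\pi$ is an untwisted unitary representation on the Hilbert--Schmidt operators, and each $g\in K$ moves the rank-one projection $\theta_\xi$ onto $\CC\xi$ by at most $\delta/3$. So there is a Hilbert--Schmidt operator $x$ that commutes with $\pi(G)$ and satisfies $\|x-\theta_\xi\|_2\le1/3$. Replacing $x$ by its real part, we may assume that it is self-adjoint. By the min-max principle, its spectral projection for $(1/2,\infty)$ has rank one. So $\pi$ has a one-dimensional subrepresentation, which makes $\Sigma_t$ a coboundary. This contradiction proves the claim.

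The $\varepsilon_t$ jointly separate the points of the $C(\II)$-algebra $C^*_\II(G,\Sigma)$, so the spectrum of $a$ is contained in $\{0\}\cup[\delta^2/36,\infty)$. Let $z$ be the spectral projection of $a$ at $0$. Then $\varepsilon_1(z)=0$. But $[z]\neq0$ in $K_0(C^*_\II(G,\Sigma))$, because the trivial representation of $G$ takes $\varepsilon_0(z)$ to $1\in\CC$. So $K_0(\varepsilon_1)$ is not injective.
\end{proof}

For example, $\mathrm{SL}_3(\ZZ)$ is an allowable isotropy group in Corollary~\ref{cor:selfsimilar}(i), while $\mathrm{Sp}_4(\ZZ)$ is not. Proposition~\ref{prop:T} concerns only the evaluation maps, and leaves open the possibility that homotopic cocycles always give abstractly isomorphic $K$-groups. The following theorem rules this out.

\begin{thm}\label{thm:counterexample}
There is a finitely generated torsion-free group $G$ with the following property. For each $k\ge0$ there are a jointly faithful self-similar action of $G$ on a row-finite $k$-graph $\Lambda$ with no sources, and a homotopy $\Sigma$ of $2$-cocycles on $\Lambda\bowtie G$, such that the groups $K_0(C^*(\Lambda\bowtie G,\Sigma_t))$, $t\in\II$, fall into $2^{\aleph_0}$ isomorphism classes.
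\end{thm}

We do not compute these groups. Instead we tell them apart by a counting argument. For an element $x$ of an abelian group $A$, let
\[
\Div(x)\coloneqq\{p\text{ prime}: x\in pA\}.
\]
This set is unchanged by a split embedding of $A$, or by an embedding with torsion-free cokernel. A countable group realises only countably many sets of primes in this way, and our strategy is to realise all of them along one homotopy. The first lemma produces the sets, and the second produces the homotopy.

\begin{lem}\label{lem:divisibility}
There is a $2$-generator group $R$ such that for every set $\Pi$ of primes there is a $2$-cocycle $\omega$ on $R$ with $\Div([1])=\Pi$ in $K_0(C^*(R,\omega))$.
\end{lem}
\begin{proof}
Let $L\coloneqq\bigoplus_{p\text{ prime}}(\ZZ/p\ZZ)^2$, and define a bicharacter on $L$ by
\[
\omega(x,y)\coloneqq\prod_{p\in\Pi}\exp(2\pi i\,x_{p,1}y_{p,2}/p).
\]
Then $C^*(L,\omega)\cong\bigotimes_{p\in\Pi}M_p(\CC)\otimes\bigotimes_{p\notin\Pi}\CC^{p^2}$. So $[1]$ is divisible by each $p\in\Pi$. This algebra maps onto $\bigotimes_{p\in\Pi}M_p(\CC)$, whose tracial state takes $K_0$ into $\ZZ[1/p: p\in\Pi]$. So $[1]$ is divisible by no other prime.

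Let $M$ be the free product of $L$ with the free group on $a$ and $b$, and pull $\omega$ back along the retraction $M\to L$. The unital map $C^*(L,\omega)\to C^*(M,\omega)$ has a left inverse, so $\Div([1])=\Pi$ in $K_0(C^*(M,\omega))$ as well.

We now use the Higman--Neumann--Neumann embedding \cite{HNN49}. Enumerate $L=\{l_0,l_1,\dots\}$ with $l_0$ the identity. The families $(b^{-i}ab^i)_{i\ge0}$ and $(l_ia^{-i}ba^i)_{i\ge0}$ freely generate subgroups of $M$, because their images in the free group on $a$ and $b$ do. Let $H\cong\FF_\infty$ be the first of these subgroups, and form the HNN extension
\[
R\coloneqq\langle M,\tau\mid\tau b^{-i}ab^i\tau^{-1}=l_ia^{-i}ba^i\text{ for }i\ge0\rangle.
\]
This group is generated by $a$ and $\tau$, and does not depend on $\Pi$. The Mayer--Vietoris sequence
\[
H^2(R;\TT)\longrightarrow H^2(M;\TT)\longrightarrow H^2(H;\TT)=0
\]
shows that some $2$-cocycle on $R$ restricts to one cohomologous to $\omega$. Multiplying by a coboundary, we obtain an extension of $\omega$ to $R$, which we also call $\omega$.

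Pimsner's exact sequence for full crossed products by groups acting on trees \cite{Pim86} (see also \cite{FG18}), combined with \eqref{eq:stabilisation}, gives an exact sequence
\[
K_0(C^*(H,\omega))\xrightarrow{\alpha_*-\beta_*}K_0(C^*(M,\omega))\to K_0(C^*(R,\omega))\to K_1(C^*(H,\omega)).
\]
Here $\alpha$ and the middle map are induced by the inclusions, and $\beta$ by conjugation by $S_\tau$. Since $H$ is free, $C^*(H,\omega)\cong C^*(\FF_\infty)$, which has $K_0=\ZZ[1]$ and free abelian $K_1$ \cite{Cun83}. As $\alpha$ and $\beta$ are unital, $\alpha_*-\beta_*=0$. So the middle map is injective with torsion-free cokernel. Hence $\Div([1])=\Pi$ in $K_0(C^*(R,\omega))$.
\end{proof}

\begin{lem}\label{lem:rips}
For each finitely generated group $R$ there are a finitely generated torsion-free group $G$ and a homotopy $\Sigma$ of $2$-cocycles on $G$ such that
\begin{enumerate}
\item every $2$-cocycle on $G$ is equal to $\Sigma_t$ for some $t\in\II$, and
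\item for every $2$-cocycle $\omega$ on $R$ there is a $2$-cocycle $\sigma$ on $G$ such that $C^*(R,\omega)$ is isomorphic to a direct summand of $C^*(G,\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Theorem~1.1]{OW07}, there is an exact sequence $1\to N\to G\to R\to1$ in which $N$ has property~(T), and $G$ is torsion-free and has a graphical $C'(1/6)$ presentation on finitely many generators. The graphical $C'(1/6)$ condition implies the graphical $C(6)$ condition, and a group with a possibly infinite graphical $C(6)$ presentation has a classifying space of dimension at most two \cite{Gru15}. So $H_2(G;\ZZ)$ is a subgroup of the cellular $2$-chains of this space, and hence is free abelian.

(i) Let $(C_n,\partial)$ be the normalised bar complex of $G$ with integer coefficients. The group of $2$-cocycles on $G$, with the topology of pointwise convergence, is the Pontryagin dual of $C_2/\partial C_3$. In the exact sequence
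\[
0\longrightarrow H_2(G;\ZZ)\longrightarrow C_2/\partial C_3\longrightarrow\partial C_2\longrightarrow0,
\]
the group $\partial C_2\subseteq C_1$ is also free abelian. So $C_2/\partial C_3$ is a countable free abelian group, and the $2$-cocycles form a product of at most countably many circles. By the Hahn--Mazurkiewicz theorem, there is a continuous surjection $t\mapsto\Sigma_t$ from $\II$ onto this space.

(ii) Let $\sigma$ be the pullback of $\omega$ to $G$. Then $\sigma(g,n)=\sigma(n,g)=1$ for $g\in G$ and $n\in N$. So $n\mapsto S_n$ is a unitary representation of $N$ in $C^*(G,\sigma)$, and $S_gS_nS_g^*=S_{gng^{-1}}$. Let $z\in C^*(G,\sigma)$ be the image of the Kazhdan projection of $C^*(N)$. The Kazhdan projection is fixed by all automorphisms of $N$, so $z$ is central. The nondegenerate representations of the direct summand $zC^*(G,\sigma)$ are the $\sigma$-twisted unitary representations of $G$ that are trivial on $N$. These are exactly the pullbacks of the $\omega$-twisted unitary representations of $R$. So $zC^*(G,\sigma)\cong C^*(R,\omega)$.
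\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Apply Lemma~\ref{lem:rips} to the group $R$ of Lemma~\ref{lem:divisibility} to obtain $G$ and $\Sigma$. Let $\Lambda\coloneqq\NN^k$, a row-finite $k$-graph with one vertex and no sources. The formulas $g\la n=n$ and $g\ra n=g$ define a jointly faithful self-similar action with $\Lambda\bowtie G=\NN^k\times G$. Pull $\Sigma$ back to this monoid. Every singleton in $\NN^k\times G$ is exhaustive, so the Cuntz--Krieger relations say that all the generators are unitaries. Hence
\[
C^*(\Lambda\bowtie G,\Sigma_t)\cong C(\TT^k)\otimes C^*(G,\Sigma_t).
\]
So the countable group $A_t\coloneqq K_0(C^*(\Lambda\bowtie G,\Sigma_t))$ has $K_0(C^*(G,\Sigma_t))$ as a direct summand.

The collection $\mathcal{D}_t\coloneqq\{\Div(x): x\in A_t\}$ is countable, and depends only on the isomorphism class of $A_t$. Given a set $\Pi$ of primes, let $\omega$ be as in Lemma~\ref{lem:divisibility}. By Lemma~\ref{lem:rips}, $K_0(C^*(R,\omega))$ is a direct summand of $A_t$ for some $t$, and then $\Pi\in\mathcal{D}_t$. So $\bigcup_{t\in\II}\mathcal{D}_t$ has cardinality $2^{\aleph_0}$. It follows that there are $2^{\aleph_0}$ distinct collections $\mathcal{D}_t$, and hence $2^{\aleph_0}$ isomorphism classes among the $A_t$.
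\end{proof}

\end{document}
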